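# One-Loop $N$ Point Functions in the Liouville Approach to 2-D Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the one-loop term of the Liouville $N$ point function on the sphere in closed form, for any $N$. The fluctuation determinant is computed exactly around every constant curvature metric with $N\ge3$ conical angles below $2\pi$, and around every branched covering of the sphere. The second result shows that, to this order, the single Liouville exponential generates the second screening charge, with the dual cosmological constant.

## 1. Introduction

Liouville correlation functions reduce to free field integrals when the number $s$ of screening charges is a positive integer. Goulian and Li [1] continued the three point function to other values of $s$. Aoki and D'Hoker [2] extended this to all states of the minimal models, and supported the continuation by a semi-classical evaluation of the functional integral at large $s$. They found the saddle point, its action and the power of $s$. They left the one-loop coefficient undetermined, and asked for an extension to $N$ points.

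The three point function has since been found for all momenta [3,4] and proved [5]. For $N\geq4$ the bootstrap gives an integral over conformal blocks [4,6], but the semi-classical theory is less complete. For three points, the saddles are analyzed in [7] and the one-loop term in [8]. For any $N$ and $s<0$, Lacoin, Rhodes and Vargas [9] proved the semi-classical limit, with the one-loop factor left as an infinite dimensional Gaussian integral. On hyperbolic surfaces with cusps or orbifold points, such determinants are related to the Weil–Petersson metric by local index theorems [10,11], and string theory suggests a similar relation for other angles [12]. For branched coverings, the determinant of the Laplacian is known [13]. The Liouville operator is shifted from it by twice the curvature, and its index and zero modes are studied in [14].

In the present paper, we compute the determinant of the Liouville operator for all $N$, including the constant. Formula (3.1) holds for arbitrary real angles below $2\pi$ and either sign of the curvature. For $s<0$ it makes the asymptotics of [9] explicit, and it continues analytically to $s>0$. Formula (4.3) holds for integer angles, which is the limit considered in [2]. From it we recover, at one loop and for every $N$, the second screening charge postulated by Dotsenko [15].

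Both determinant formulas are proved in full. Their use in correlation functions rests on the Gaussian approximation. This is a theorem for $s<0$ [9], while for $s>0$ we use it as a formal saddle point method, as in [2].

## 2. General $N$ Point Functions

We take the action $\int(\frac1{4\pi}|\nabla X|^2+\mu e^{2bX})$ with background charge $b+1/b$, so that $2b^2$ is the $\alpha^2$ of [2]. Integrals are over $d^2z$, and $\gamma$ is Euler's constant. We write
$$x=1/b^2,\qquad z_{ij}=z_i-z_j,\qquad \Delta(y)=\Gamma(y)/\Gamma(1-y).$$
Integrating out the constant mode [1] gives
$$
\Big\langle\prod_{j=1}^Ne^{2\alpha_jX(z_j)}\Big\rangle=\frac{\mu^s\Gamma(-s)}{b}\prod_{i<j}|z_{ij}|^{-4\alpha_i\alpha_j}\,I(s),\qquad s=1+x-\sum_j\frac{\alpha_j}b. \tag{2.1}
$$
Here $I(s)$ is a moment of the area. For integer $s$ it is the screening integral
$$
I(s)=\int\prod_{i=1}^sd^2w_i\prod_{i,j}|w_i-z_j|^{-4b\alpha_j}\prod_{i<k}|w_i-w_k|^{-4b^2}. \tag{2.2}
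$$

The state $(r',r)$ of the Kac table is dressed with $2\alpha=b+1/b-|r/b-r'b|$. We shall let $x\to\infty$ at fixed $\theta_j$ and $\sigma_j$, where
$$
\alpha_j=-\frac{m_j}{2b}+b\sigma_j,\quad m_j=\theta_j-1,\quad \kappa=1+\tfrac12\sum m_j,\quad\sigma=\sum\sigma_j,\quad s=\kappa x+1-\sigma. \tag{2.3}
$$
There are two cases. When $r'$ is of order $x$, we set $\sigma_j=0$ and the $\theta_j$ are real. We shall treat the range
$$
0<\theta_j<1,\qquad \kappa<\min_j\theta_j, \tag{2.4}
$$
in which the moments exist for small $b$ [16]. It allows both signs of $s$, and describes the interior of the Kac table of the $(2,p)$ models at large $p$. When $r$ and $r'$ are held fixed, as in [2], we have $\theta_j=r_j$ and $\sigma_j=(1+r'_j)/2$.

The saddle point is a metric $e^\phi|dz|^2$ of area one and curvature $4\pi\kappa$, with angle $2\pi\theta_j$ at $z_j$:
$$
\phi=\ln\rho+2\kappa U+\phi_\infty,\qquad\rho=\prod_j|z-z_j|^{2m_j},\qquad U(z)=-\int d^2w\,e^{\phi(w)}\ln|z-w|^2. \tag{2.5}
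$$
The constant $\phi_\infty$ normalizes the area. We define
$$
V=8\pi\kappa e^\phi,\quad \mathcal E=\int e^\phi U,\quad f=-\kappa\mathcal E-\phi_\infty,\quad\phi_j=\lim_{z\to z_j}\big(\phi-m_j\ln|z-z_j|^2\big). \tag{2.6}
$$
Away from the $z_j$ we have $-4\partial\bar\partial\phi=V$. The Green function of the Laplacian with zero mean is
$$g_0(z,w)=-\ln|z-w|^2-U(z)-U(w)+\mathcal E.$$

For $\sigma_j=0$ we have $b^2(s-1)=\kappa$, and substituting $g_0$ into (2.2) gives
$$
I(s)=e^{sf}\,\mathbb E\Big[\Big(\int e^\phi:\!e^{\Phi}\!:\Big)^{s}\Big], \tag{2.7}
$$
where $\Phi$ is Gaussian with covariance $2b^2g_0$. For other $s$, the same formula follows by shifting the field in the functional integral. Since $\int e^\phi\Phi=0$, the integrand tends to $\exp(\frac12\kappa x\int e^\phi:\!\Phi^2\!:)$. Its expectation is $\mathcal D^{-1/2}$, where
$$
\mathcal D=\prod_{\lambda\neq0}\Big(1-\frac1\lambda\Big)e^{1/\lambda},\qquad-4\partial\bar\partial\psi=\lambda V\psi, \tag{2.8}
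$$
and the $\psi$ have finite Dirichlet integral. This convergent product is the Carleman determinant of the Hilbert–Schmidt kernel $2\kappa g_0$. It is analytic in $\kappa$ and in $e^\phi\in L^p(S^2)$, $p>1$.

Nonzero $\sigma_j$ multiply $\rho$ by $\prod|z-z_j|^{-4b^2\sigma_j}$ and lower $b^2(s-1)$ by $b^2\sigma$. Now $f$ is a stationary value of $\kappa\mathcal E-\int e^\phi\ln(e^\phi/\rho)$, so $sf$ shifts by $\kappa\sum\sigma_j(2U(z_j)-\mathcal E)$. The one-loop formula is therefore
$$
I(s)\simeq e^{(\kappa x+1)f}\,\mathcal D^{-1/2}\prod_j\big(e^\phi/\rho\big)(z_j)^{\sigma_j}. \tag{2.9}
$$

We shall use the standard variation of a Carleman determinant. For $\kappa>0$, $\int\delta V=0$ and real eigenfunctions with $\int V\psi^2=1$, it reads
$$
\delta\ln\mathcal D=-\sum_{\lambda\ne0}\frac{\int\delta V\,\psi^2}{\lambda(\lambda-1)}. \tag{2.10}
$$

## 3. The Fluctuation Determinant for General Angles

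Can the product (2.8) be evaluated when the spectrum is unknown? We shall prove that for all $N\ge3$, all distinct $z_j$ and all angles in the range (2.4),
$$
\boxed{\;\mathcal D=\pi^4\,e^{4\gamma\kappa+2f}\;\mathcal G\,\prod_{i<j}|z_{ij}|^2\,\prod_{j=1}^N\frac{\Delta(\theta_j)\,e^{\phi_j}}{\pi}\;} \tag{3.1}
$$
where $\mathcal G=1$ for $N=3$, and otherwise
$$
\mathcal G=\det\Big(\int\frac{e^{-\phi}\,z^a\bar z^{c}}{\prod_j|z-z_j|^2}\Big)_{a,c=0,\dots,N-4}. \tag{3.2}
$$
Call $C_N$ the ratio of the two sides of (3.1). We show first that $C_N$ is independent of the $z_j$. Merging two points then shows that it depends only on $\kappa$, and one example gives $C_N=1$.

The metric exists and is unique in the range (2.4) [17]. Set
$$L=-4\partial\bar\partial-V,\qquad \mathcal P=\partial^2-(\partial\phi)\,\partial.$$
For $\kappa\neq0$, we attach to a local solution of $Lv=0$ the vector field $\xi=-4\bar\partial v/V$. Direct differentiation gives
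$$
\bar\partial\,\mathcal Pv=0,\qquad\partial(V\xi)=Vv,\qquad V\bar\partial\xi=-4\bar{\mathcal P}v. \tag{3.3}
$$
If $v$ is bounded near $z_l$, separation of variables on the cone shows that $\mathcal Pv$ has at most a simple pole there, and that $\xi$ vanishes. For $\theta_l>\frac12$ and $y=z-z_l$, it gives
$$v=v(z_l)\big(1-V|y|^2/4\theta_l^2\big)+cy+c'\bar y+O(|y|^2),$$
and hence
$$
\xi=c''|y|^{2-2\theta_l}+v(z_l)\,y/\theta_l+o(|y|). \tag{3.4}
$$
We write $\operatorname{Res}F$ for the limit of $(2\pi i)^{-1}\oint F\,dz$ on small circles. Thus $\int\bar\partial F=-\pi\sum\operatorname{Res}F$, infinity included.

A real solution bounded on the whole sphere has $\int\bar\partial\xi\,\mathcal Pv=0$, so $\xi$ is holomorphic by (3.3). Having $N\geq3$ zeros, $\xi$ vanishes, and so does $v$. Hence $\mathcal D\ne0$ and the implicit function theorem applies to (2.5). The potential $U$ depends continuously on $\rho\in L^p$ and analytically on the $\theta_j$. It is differentiable in the $z_j$ when all $\theta_j>\frac12$. In particular, $C_N$ is analytic on the convex domain (2.4).

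We begin with the dependence on $z_k$, $k\geq4$, and write $\partial_k=\partial/\partial z_k$. The method is close in spirit to [10]. By analyticity we may assume that $\kappa>0$ and that all $\theta_j>\frac12$. Define the Green function of $L$ by
$$Lg=4\pi\delta,\qquad g=-\ln|z-w|^2+H(z,w),\qquad h(z)=H(z,z).$$
Since $V\in L^p$ for some $p>2$, $H$ is continuously differentiable. Comparing singularities gives
$$u_j\equiv\partial_j\phi=-m_j\,\partial_wg(z,w)\big|_{w=z_j}.$$
Let $\xi_j$ be the vector field of $u_j$. The solution $u_k+\delta_{kl}\partial\phi$ is bounded near $z_l$, with value $\partial_k\phi_l$. So (3.4) holds for $\xi_k+\delta_{kl}$, with $v(z_l)=\partial_k\phi_l$. Also $u_k(\infty)=\partial_k\phi_\infty$, and near $z_k$
$$
u_k=-\frac{m_k}y+\partial_k\phi_k-a+o(1),\qquad a=\lim_{y\to0}\Big(\partial\phi-\frac{m_k}y\Big). \tag{3.5}
$$
The sum $\sum\psi^2/\lambda(\lambda-1)$ equals $(g-g_0)/4\pi$ on the diagonal, up to a constant. This is $(h+2U)/4\pi$, again up to a constant. Using $\partial_k\mathcal E=2\int e^\phi u_kU$, formula (2.10) becomes
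$$
\partial_k(\ln\mathcal D-2f)=2\partial_k\phi_\infty-\frac1{4\pi}\int Vu_kh. \tag{3.6}
$$

Next, we derive a differential equation for $h$. By (3.3), $\mathcal P_zg$ is meromorphic in $z$. Its poles determine it, giving the linearized conformal Ward identity
$$
\mathcal P_zg=\frac1{(z-w)^2}+\frac{\partial\phi(w)}{z-w}+\sum_j\frac{u_j(w)}{z-z_j}. \tag{3.7}
$$
Near a regular point, subtract from $g$ the radial fundamental solution of $L$. The remainder $Y(z,w)$ is smooth and is annihilated by $L$ in each variable. On the diagonal it equals $h+\phi$ up to a constant.

Let $\zeta$ be a coordinate in which the metric is rotationally symmetric about $w$. Then $\mathcal P$ of the radial solution is $(\zeta'/\zeta)^2$. At $z=w$ we have $\zeta''/\zeta'=\partial\phi$, and the Schwarzian of $\zeta$ is the holomorphic function $T=\partial^2\phi-\frac12(\partial\phi)^2$. Expanding and subtracting from (3.7), we find on the diagonal
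$$
\mathcal P_zY=\sum_j\frac{u_j}{z-z_j}-\frac23T-\frac34(\partial\phi)^2 .
$$
On the diagonal we also have
$$\mathcal P(h+\phi)=2\mathcal P_zY+2\partial_z\partial_wY,\qquad \bar\partial(\partial_z\partial_wY)=-\tfrac14V\partial(h+\phi).$$
When $\bar\partial$ is applied to the first relation, the terms in $V\partial\phi$ cancel, leaving
$$
V\partial h=-2\bar\partial\,\mathcal Ph-V\sum_j\frac{\xi_j}{z-z_j}. \tag{3.8}
$$
By (3.3) and (3.8),
$$
\int Vu_kh=-\int V\xi_k\,\partial h=2\int\xi_k\,\bar\partial\mathcal Ph+\int V\xi_k\sum_j\frac{\xi_j}{z-z_j}. \tag{3.9}
$$

The first integrand on the right is a total derivative:
$$\xi_k\bar\partial\mathcal Ph=\bar\partial(\xi_k\mathcal Ph)-\partial(\bar\partial\xi_k\,\partial h).$$
The last term leaves no boundary contribution. The residue of $\xi_k\mathcal Ph$ at $z_k$ is $m_k\partial h(z_k)=-2(\partial_k\phi_k-a)$, and it vanishes at the other $z_l$. Only the continuity of $\partial h$ is needed here, as one sees by averaging over the radii of the circles and integrating by parts once. At infinity $h-2\ln|z|^2$ is smooth, and the residue is $2u_k(\infty)$. Thus
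$$
2\int\xi_k\,\bar\partial\mathcal Ph=4\pi(\partial_k\phi_k-a-\partial_k\phi_\infty). \tag{3.10}
$$

For the second integral, introduce
$$\Pi=\prod_{i\leq3}(z-z_i),\qquad q_j=\frac{\Pi(z_j)}{\Pi(z)(z-z_j)}.$$
Möbius covariance gives $\sum_j\varpi(z_j)\xi_j=-\varpi$ for every quadratic polynomial $\varpi$. Therefore
$$\sum_j\frac{\xi_j}{z-z_j}=\sum_{j\ge4}\xi_jq_j-\frac{\Pi'}\Pi.$$
Since $V\xi_k=-4\bar\partial u_k$, we have for $i\le3$
$$
\int\frac{V\xi_k}{z-z_i}=4\pi\Big(\partial_k\phi_i-\frac{m_k}{z_k-z_i}-\partial_k\phi_\infty\Big).
$$
Collecting terms in (3.6), we obtain
$$
\partial_k(\ln\mathcal D-2f)=\sum_{i\le3}\partial_k\phi_i+Z, \tag{3.11}
$$
where
$$
Z=a-\partial_k\phi_k-m_k\frac{\Pi'(z_k)}{\Pi(z_k)}-B,\qquad B=\frac1{4\pi}\sum_{j\ge4}\int V\xi_k\xi_jq_j .
$$

The same quantity $Z$ governs the Gram matrix $M_{jl}=\int e^{-\phi}q_j\bar q_l$, $j,l\geq4$. A change of basis gives
$$|z_{12}z_{13}z_{23}|^2\det M=\mathcal G\prod_{i<j}|z_{ij}|^2.$$
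By (3.3), $e^\phi\bar\partial\xi_j$ is a linear combination of the $\bar q_l$, and $\int\bar\partial\xi_j\,q_l=\pi\delta_{jl}$. Hence, with a principal value at $z_k$,
$$
\partial_k\ln\det M=\frac1\pi\sum_{j\ge4}\int\bar\partial\xi_j\,(\partial_kq_j-u_kq_j)=\sum_{j\ge4}\sum\operatorname{Res}\big[\xi_j(u_kq_j-\partial_kq_j)\big]-B .
$$
For $j\ne k$, the only residue is $-\partial_k\phi_j$, at $z_j$. For $j=k$, (3.5) gives
$$
u_kq_k-\partial_kq_k=-\frac{\theta_k}{y^2}+\frac1y\Big(\partial_k\phi_k-a+m_k\frac{\Pi'(z_k)}{\Pi(z_k)}\Big)+o(1/y),
$$
and by (3.4) the residue is $a-2\partial_k\phi_k-m_k\Pi'(z_k)/\Pi(z_k)$. Therefore
$$
\partial_k\ln\det M=Z-\sum_{j\ge4}\partial_k\phi_j. \tag{3.12}
$$
Subtracting (3.12) from (3.11) gives $\partial_kC_N=0$. As $C_N$ is real and symmetric under relabeling, it is independent of all the $z_j$ for $N\ge4$.

Next, we let $\epsilon=z_N-z_{N-1}\to0$. Assume that the merged angle $\theta'=\theta_{N-1}+\theta_N-1$, together with the other angles, obeys (2.4). Then $\rho$ converges in $L^p$, so $U$, $f$ and $\mathcal D$ tend to their values for $N-1$ points. If $\phi'$ is the regular part of $\phi$ at the merged point, then
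$$e^{\phi_{N-1}+\phi_N}\simeq e^{2\phi'}|\epsilon|^{2\theta'-2}.$$
In $\det M$ we may replace $q_N$ by $q_N-q_{N-1}$, noting that $q_3=0$. Near the merged point this differential is $\epsilon/(z-z_N)(z-z_{N-1})$ to leading order. The complex beta integral gives its squared norm as
$$
e^{-\phi'}|\epsilon|^{2-2\theta'}\frac{\pi\Delta(\theta')}{\Delta(\theta_{N-1})\Delta(\theta_N)}\,(1+o(1)).
$$
Once normalized, it concentrates at the merged point, while the other $q_j$ converge in norm. So the determinant factorizes, and $C_N$ equals $C_{N-1}$ at the merged angles. In particular, $C_3$ is also independent of the $z_j$.

Merging adds the deficits $1-\theta_j$. If three small deficits are nearly equal and the others are much smaller, the smaller ones can be merged into the larger ones within (2.4). Merging a fourth point with one or another of the three shows that $C_3$ is unchanged when deficit is moved between points. By analyticity, $C_3$ depends only on $\kappa$. Moreover, $C_N=C_3$ on an open set of angles.

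It remains to compute one example. Take angles $(\frac12,\frac12,\theta)$ at $z=1,-1,\infty$, so that $\kappa=\theta/2$. With $z=\frac12(\zeta+1/\zeta)$, the metric is
$$
e^\phi=\frac{\theta}{2\pi}\,\frac{\rho}{\cosh^2(\theta\ln|\zeta|)},\qquad\rho=\frac1{|z^2-1|}.
$$
This is a spindle of angle $2\pi\theta$ divided by $\zeta\to1/\zeta$. The eigenvalues are $\lambda=\nu(\nu+1)/2$, with $\nu=n/\theta+l$ for $n\ge1$, $l\ge0$, and with $\nu=2,4,\dots$. The product over $l$ telescopes:
$$
\prod_{\nu=\nu_0,\nu_0+1,\dots}\Big(1-\frac2{\nu(\nu+1)}\Big)e^{2/\nu(\nu+1)}=\frac{\nu_0-1}{\nu_0+1}\,e^{2/\nu_0}. \tag{3.13}
$$
The product over $n$ then gives $\theta\Delta(\theta)e^{2\gamma\theta}$, and the even $\nu$ give $e^2/8$.

On the right side of (3.1) we have $e^{\phi_1}=e^{\phi_2}=\theta/4\pi$ and $|z_{12}|^2=4$. As $z_3\to\infty$,
$$
e^{2f+\phi_3}|z_{13}z_{23}|^2\to\exp\Big(-\int e^\phi\ln(e^\phi/\rho)\Big)=\frac{\pi e^2}{2\theta}.
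$$
Both sides equal $\frac18e^2\theta\Delta(\theta)e^{2\gamma\theta}$. Hence $C_3=1$, so $C_N=1$ by analyticity, and (3.1) is proved.

There is an independent check at $\kappa=0$, where $\mathcal D=1$. Formula (3.1) then reduces to the known duality between an $(N-3)$-fold complex integral and a single one [18], with the correct constant.

Inserting (3.1) into (2.9), we obtain
$$
I(s)\simeq\pi^{N/2-2}\,e^{\kappa(xf-2\gamma)}\Big[\mathcal G\prod_{i<j}|z_{ij}|^2\prod_j\Delta(\theta_j)e^{\phi_j}\Big]^{-1/2}. \tag{3.14}
$$
Since $1/\det M$ is the Weil–Petersson volume density, the one-loop factor is its square root times a factor for each point. For $\kappa<0$, it is shown in [9] that the Gaussian approximation gives the true asymptotics as $b\to0$, so (3.14) is then a rigorous statement about the correlation function. The same expression is analytic through $\kappa=0$ into the region $\kappa>0$ of the screening integrals (2.2).

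## 4. The Fluctuation Determinant for Integer Angles

We now take $\theta_j=r_j$ with $\sum m_j=2d-2$, so that $\kappa=d$. The saddles are rational maps $A=Q/P$ of degree $d$:
$$
V=\frac{8|W|^2}{\tau^2}=8\,\partial\bar\partial\ln\tau,\qquad\tau=|P|^2+|Q|^2,\qquad W=W(P,Q)=PQ'-P'Q, \tag{4.1}
$$
with $W=\prod(z-z_j)^{m_j}$. For generic $z_j$, their number modulo $SL(2,\mathbb C)$ is the number of invariants in the product of the $sl_2$ representations of dimensions $r_j$ [19]. The three components of the unit vector $\mathbf n$ defined by $A$ have $\lambda=1$. We write $\mathcal D'$ for (2.8) with these three factors omitted.

Let $R$ be the resultant of $P$ and $Q$ as forms of degree $d$. Complete $P,Q$ by $E_1,\dots,E_{d-1}$ to a basis of the polynomials of degree at most $d$, and set
$$
J=\frac{\det\big(W(P,Q),\,W(E_i,Q),\,W(P,E_i)\big)}{\det(P,Q,E_i)^2}, \tag{4.2}
$$
with both determinants taken in monomial bases. This is the Jacobian of the Wronski map, and it does not depend on the $E_i$. We shall prove that for every rational map of degree $d$,
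$$
\boxed{\;\mathcal D'=\frac{4d^2}{27}\,e^{4\gamma d-1}\,|J|^2\,|R|^{4/d-2}\;} \tag{4.3}
$$
A linear transformation of $(P,Q)$ multiplies $J$ and $R$ by the powers $d-2$ and $d$ of its determinant. Both are $SL(2,\mathbb C)$ invariants of binary forms. So the right side is invariant under Möbius transformations of $A$ and of $z$.

For $A=z^d$, the eigenvalues are $\nu(\nu+1)/2$ with $\nu=|n|/d+l$, $n\in\mathbb Z$, $l\geq0$. By (3.13), each of $n=0,\pm d$ contributes $e/3$ to $\mathcal D'$. The remaining modes give
$$
\Big(\prod_{n\ge1,\,n\ne d}\frac{n-d}{n+d}\,e^{2d/n}\Big)^2=4\,d!^4\,e^{4\gamma d-4}.
$$
Since $|R|=1$ and $|J|=d!^2/d$, formula (4.3) holds for this map.

Both sides of (4.3) are real analytic on the connected set $R\neq0$. It therefore suffices to compare their logarithmic derivatives for generic $A$. We may assume that $J\mathcal D'\neq0$ and that $W$ has $2d-2$ simple finite zeros.

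A holomorphic variation is $\delta A=\xi A'$, where $\xi$ is a rational vector field with simple poles at the zeros $p$ of $W$. Call the residues $\xi_p$. Then $\delta V=\partial(\xi V)$, and as in [13],
$$
\int\delta V\psi^2=\frac4\lambda\int\xi\,\bar\partial(\partial\psi)^2=-\frac{4\pi}\lambda\sum_p\xi_p\,\partial\psi(p)^2 .
$$
The zero modes drop out of (2.10), because $\mathbf n^2=1$ and $\int\delta V=0$. Thus
$$
\delta\ln\mathcal D'=\sum_p\xi_p\Theta_p,\qquad\Theta_p=4\pi\sum_{\lambda\ne0,1}\frac{\partial\psi(p)^2}{\lambda^2(\lambda-1)}. \tag{4.4}
$$

Since $J\ne0$, we may vary $p$ holomorphically, keeping the other zeros and the leading coefficient of $W$ fixed. At $p$ we have $(P',Q')=\ell\,(P,Q)$, where $\ell=\partial\ln\tau(p)$ is a holomorphic function of the zeros. Cauchy's formula gives $\int V/(z-w)=-8\pi\,\partial\ln\tau(w)$. Define
$$
v_0=\frac1{z-p}+\frac\ell d,\qquad v_1=-\partial_p\ln V=\frac1{z-p}+2\,\partial_p\ln\tau .
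$$
Then $\int Vv_0=0$, and $-4\partial\bar\partial(v_1-v_0)=Vv_1$. Green's identity gives
$$\lambda\int Vv_0\psi=(\lambda-1)\int Vv_1\psi=4\pi\,\partial\psi(p).$$
Both functions are square integrable against $V$, and $\partial\mathbf n(p)=0$. So Parseval's identity gives $4\pi\Theta_p=\int Vv_0(v_1-v_0)$. By Green's identity and Cauchy's formula, the two integrals are
$$
\int Vv_0v_1=8\pi\,\partial\partial_p\ln\tau(p),\qquad\int Vv_0^2=-8\pi\Big(\partial^2\ln\tau(p)+\frac{\ell^2}d\Big).
$$
The derivatives of $\ln\tau$ combine into the total derivative of $\ell$:
$$
\Theta_p=2\,\partial_p\ell+2\ell^2/d. \tag{4.5}
$$

Next, we vary the right side of (4.3). By Möbius invariance, it suffices to take $\xi=1/(z-p)$ and
$$A=z+\sum_{k=1}^{d-1}\frac{a_k}{z-w_k}.$$
Then $\ell=\sum(p-w_k)^{-1}$. Let $S_n=\sum_i(p-p_i)^{-n}$, summed over the other zeros of $W$. From $\delta A=A'/(z-p)$ we read off
$$
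\delta w_k=\frac1{p-w_k},\quad\delta\ln a_k=\frac1{(p-w_k)^2},\quad\delta p_i=\frac1{p-p_i},\quad\delta p=2\ell-S_1 .
$$
As $R=\pm\prod a_k\prod_{k<l}(w_k-w_l)^2$, we get $\delta\ln R=\ell^2$.

The volume form of the coefficients of $W$ equals $\pm JR\prod dw_k\,d\ln a_k$. Hence $\delta\ln(JR)$ is the difference of the divergences of $\delta$ in these two systems of coordinates. In terms of the zeros of $W$, the divergence is $2\partial_p\ell+2S_2$. Passing to the coefficients adds the variation of the logarithm of their Vandermonde determinant, which is $2\ell S_1-\frac12S_1^2-\frac32S_2$. In the coordinates $(w,\ln a)$, with $p$ determined by $A'(p)=0$, the divergence is
$$
\sum_k\frac1{(p-w_k)^2}-\frac{A''''(p)}{6A''(p)}=\frac12S_2-\frac12(S_1-2\ell)^2 .
$$
The difference is $2\partial_p\ell+2\ell^2$. Therefore $\delta\ln(JR^{2/d-1})=\Theta_p$, and (4.3) is proved.

The determinant was taken in [2] to be independent of the $r_j$. We see that it is not, although the argument there does not use its value. There are exactly three zero modes if and only if $J\ne0$. For four points $0,1,z_0,\infty$ with $r_j=2$, one finds $|J|=4|1-z_0+z_0^2|^{1/2}$, so extra zero modes appear at $z_0=e^{\pm i\pi/3}$. The set $J\ne0$ is connected, and on it there are $2d-2$ eigenvalues in $(0,1)$, as for $z^d$. Both statements are in accord with [14].

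We can now assemble (2.9), with $W$ monic and $J\neq0$. Let $w_k$ be the zeros of $P$. We have
$$\int e^\phi\ln\tau=1+\int e^\phi\ln|P|^2,$$
and the last integral is given by the $U(w_k)$, where $U=-\frac1d\ln\tau$ up to a constant. This yields $e^f=\pi de\,|R|^{2/d}$.

The zero modes sweep out hyperbolic space $SL(2,\mathbb C)/SU(2)$, as in [4]. A displacement $\mathbf t$ changes $\phi$ by $2\,\mathbf t\cdot\mathbf n$. So each zero mode contributes $e^{-1/2}(2dx/3\pi)^{1/2}$ per unit length. The negative modes contribute $i^{2d-2}$. The contribution of the saddle $A$ is then
$$
I_A\simeq(-1)^{d-1}\sqrt{2d}\,\Big(\frac x\pi\Big)^{3/2}(\pi d)^s\,e^{d(x-2\gamma)}\,\frac{|R|^{2x+1}}{|J|}\;\Omega, \tag{4.6}
$$
$$
\Omega=\int\frac{d^2t\,dy}{y^3}\prod_j\Big(\frac{|P(z_j)+tQ(z_j)|^2}y+y\,|Q(z_j)|^2\Big)^{-2\sigma_j}, \tag{4.7}
$$
where $t\in\mathbb C$ and $y>0$.

As a check, take three points $0,1,\infty$ with $r_3=r_1+r_2-1=d$. Then $P=1$, $|R|=d^{-d}$ and $|J|=d!^2d^{1-d}$. Formula (4.6) becomes
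$$
(-1)^{d-1}\sqrt{\frac{x^3}{2\pi d}}\Big(\frac\pi d\Big)^s\frac{e^{d(x-2\gamma)}}{(d-1)!^2}\binom{d-1}{r_1-1}^{2\sigma-4\sigma_3}\Gamma(\sigma-1)\prod_j\frac{\Gamma(\sigma-2\sigma_j)}{\Gamma(2\sigma_j)} .
$$
Stirling's formula, applied to the exact three point function [3,4] along rays $0<\arg x<\pi/2$, gives the same expression, including the sign.

## 5. The Second Screening Charge

Our action contains only $e^{2bX}$. We now let the $\sigma_j$ vary, with $\sigma_j<\frac12$ and the $A(z_j)$ distinct. The region $y\to0$ in (4.7) produces a pole at $\sigma=1$:
$$
\Omega\simeq\frac{\omega}{2(\sigma-1)},\qquad\omega=\int d^2t\prod_j|P(z_j)+tQ(z_j)|^{-4\sigma_j}. \tag{5.1}
$$
At this point $s=d/b^2$, which is the neutrality condition for $d$ charges $e^{2X/b}$. With two screening charges [15,4], the residue of (2.1) in the variable $b(\sigma-1)$ would be $\prod|z_{ij}|^{-4\alpha_i\alpha_j}$ times
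$$
\frac{(-\tilde\mu)^d}{d!}\int\prod_kd^2w_k\;|e^{\Psi}|^{2x}\prod_{k,j}|w_k-z_j|^{-4\sigma_j},\qquad e^\Psi=\frac{\prod_kW(w_k)}{\prod_{k<l}(w_k-w_l)^2}. \tag{5.2}
$$
We shall compare the two results saddle by saddle.

Let $P=\prod(z-w_k)$. For any $W$ of degree at most $2d-2$, write
$$
\frac W{P^2}=\sum_k\Big(\frac{\epsilon_k}{z-w_k}-\frac{a_k}{(z-w_k)^2}\Big),\qquad\epsilon_k=-a_k\frac{\partial\Psi}{\partial w_k},\qquad\sum_k\epsilon_k=0 .
$$
Thus $\Psi$ is stationary exactly when $W=W(P,Q)$, with $Q/P=\sum a_k/(z-w_k)$. Its critical points form curves, given by the zeros of $P+tQ$ [19]. On them $e^\Psi=\pm R$ and $dw_k/dt=-a_k$.

To find the transverse Hessian, choose $E_i=(z-w_1)z^{i-1}$ in (4.2), and let $v=\prod_{k<l}(w_k-w_l)$. Then
$$J=\pm\frac1{a_1v^2}\,\frac{\partial W}{\partial(w_2,\dots,w_d,a)}\Big|_{\epsilon=0}.$$
At fixed $w$, the partial fraction expansion has Jacobian $\partial W/\partial(a,\epsilon_2,\dots,\epsilon_d)=\pm v^4$. Implicit differentiation of $\epsilon=0$, together with $R=\pm v^2\prod a_k$, gives
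$$
\det\Big(\frac{\partial^2\Psi}{\partial w_k\partial w_l}\Big)_{k,l\ge2}=\pm\,a_1^2\,\frac JR . \tag{5.3}
$$
Since $d^2w_1=|a_1|^2d^2t$, the curve of $A$ contributes to (5.2), for $\operatorname{Im}x>0$,
$$
(-\tilde\mu)^d\Big(\frac{i\pi}x\Big)^{d-1}\frac{|R|^{2x+1}}{|J|}\,\omega. \tag{5.4}
$$
On the other hand, (2.1), (4.6), (5.1) and Stirling's formula for $\Gamma(-dx)$ give the residue
$$
(-1)^d\,\frac{x}{2\pi\sin\pi dx}\Big(\frac{\pi\mu}x\Big)^{dx}e^{2d(x-\gamma)}\,\frac{|R|^{2x+1}}{|J|}\,\omega. \tag{5.5}
$$
The dependence on the saddle and on the $z_j$ is identical. Along rays $0<\arg x<\pi/2$, the two expressions agree for all $N$, $r_j$ and $d$ with the single choice
$$
\tilde\mu\simeq\frac x{i\pi}\,e^{i\pi x}\Big(\frac{\pi\mu}x\Big)^xe^{2(x-\gamma)}. \tag{5.6}
$$
This is the large $x$ form of the relation $\pi\tilde\mu\,\Delta(1/b^2)=(\pi\mu\,\Delta(b^2))^{1/b^2}$ of [4]. The dual screening charges sit at the points of a fiber of the branched covering.

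## 6. Summary

We have proved closed formulas for the Liouville fluctuation determinant on the sphere with any number of insertions, for real angles below $2\pi$ and for integer angles. They extend the semi-classical analysis of [2] from three points to $N$, and supply the coefficient left open there. For $s<0$, they give the constant in the asymptotics of [9] explicitly. For integer angles, they show that the saddles of the action with one exponential reproduce the integral with the second screening charge through one loop.

We have not proved that the continuation in $s$ is unique at finite $b$ for $N\ge4$. That would require bounds on the functional integral at complex $b$. Nor have we determined which of the saddles (4.6) contribute when there are several. These questions remain open here, as does the extension to the torus.
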